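\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dd}{\mathsf d}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\bPi}{\boldsymbol\Pi}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ireg}{ireg}

\title{A Short Proof of Malliavin Differentiability\\ for Singular Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

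\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sch\"onbauer's theorem that solutions of subcritical singular SPDEs are locally Fr\'echet differentiable in Cameron--Martin directions, with derivative given by the renormalised tangent equation. The only analytic input from regularity structures is the pair of results that define the solution: convergence of BPHZ models and continuity of the solution map. An interpolation formula expresses every shift of the model through averages of BPHZ models. Differentiability then follows from continuity, because the class of equations is closed under linearisation. The argument gives derivatives of all orders. We also obtain densities, with no dual equation and no hypothesis on the counterterms.
\end{abstract}

\section{Introduction}

We study how the solution of a system
\begin{equation}\label{eq:spde}
\partial_t u_i=\CL_i u_i+\sum_{j=0}^n F_i^j[u]\,\xi_j,\qquad i\le m,
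\end{equation}
on $\R_+\times\T^d$ depends on its noise. Here $\xi_0=1$, and $\xi=(\xi_1,\dots,\xi_n)$ is a stationary Gaussian random distribution with Cameron--Martin space $H$. The operators $\CL_i$ are elliptic, and $F_i^j[u]$ is a smooth function of $u$ and finitely many of its derivatives. Examples are the $\Phi^4_3$ equation, the multiplicative heat equation and the generalised KPZ equation.

In the subcritical regime, the theory of regularity structures \cite{Hai,BHZ,CH,BCCH} defines a solution $u$ up to a random time $T_*>0$. It is the limit in probability of the classical solutions to
\begin{equation}\label{eq:reg}
\partial_t u^\eps_i=\CL_i u^\eps_i+\sum_{j=0}^n F_i^j[u^\eps]\,\xi^\eps_j+C_i^\eps[u^\eps],
\qquad u^\eps(0)=\CS^\eps(0)+\psi^\eps ,
\end{equation}
where $\xi^\eps$ is the mollified noise, $C^\eps$ is the BPHZ counterterm and $\CS^\eps$ is an explicit stationary process. Our standing assumption is the one made in \cite{Sch}.

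\begin{assumption}\label{ass:main}
The system and the noise satisfy the hypotheses of \cite[Thm.~2.13]{BCCH}, which are recalled in Section~\ref{sec:spde}. The data $\psi^\eps$ converge in probability to $\psi$ in $E=\bigoplus_i\CC^{\ireg(i)}(\T^d)$.
\end{assumption}

Malliavin differentiability was proved for the generalised parabolic Anderson model by Cannizzaro, Friz and Gassiat \cite{CFG}, for $\Phi^4_3$ by Gassiat and Labb\'e \cite{GL}, and under Assumption~\ref{ass:main} by Sch\"onbauer \cite{Sch}. The proof in \cite{Sch} adds symbols for Cameron--Martin functions and estimates the extended model tree by tree. It then lifts the abstract fixed point problem and applies the implicit function theorem to modelled distributions. Shifts of models were later estimated under a spectral gap assumption in \cite{BHT}. Recently Kalinichenko \cite{Kal} deduced Malliavin differentiability for a wide class of equations from a theorem on differentiability with respect to the model.\footnote{We know this preprint only from excerpts of its abstract and introduction.}

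The proof below needs no differentiability theorem for the abstract solution map and no new estimate on trees. Modelled distributions do not appear in it.

\subsection{Main Results}

The linearisation of \eqref{eq:reg} in a direction $h\in H$ is
\begin{equation}\label{eq:tan}
\begin{split}
\partial_t v^\eps_i&=\CL_i v^\eps_i+\sum_{j=0}^n \big(DF_i^j[u^\eps]v^\eps\big)\xi^\eps_j+DC_i^\eps[u^\eps]v^\eps+\sum_{j=1}^nF_i^j[u^\eps]\,h^\eps_j,\\
v^\eps(0)&=D_h\CS^\eps(0)+\chi^\eps .
\end{split}
\end{equation}
Our main purpose is to prove the following theorem of \cite{Sch}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:main} hold and let $\psi$ be locally $H$-Fr\'echet differentiable. Then the solution has a version which, for every $T>0$, is locally $H$-Fr\'echet differentiable on $\{T_*>T\}$ with values in $\CC^{\reg}_T=\bigoplus_i\CC^{\reg(i)}((0,T)\times\T^d)$.

The derivative $D_hu$ is the renormalised solution of the tangent equation with initial condition $D_hu(0)$. That is, whenever $\chi^\eps\to D_h\psi$ in probability in $E$, the solutions of \eqref{eq:tan} converge to $D_hu$ in $\CC^{\reg}_T$, in probability on $\{T_*>T\}$.
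\end{theorem}

The proof also shows that $u$ has as many local $H$-derivatives as $\psi$.

\begin{remark}
In \cite{Sch} the $\psi^\eps$ are assumed differentiable as well, and $\chi^\eps=D_h\psi^\eps$. The convergence $D_h\psi^\eps\to D_h\psi$ is implicit there in the meaning of the initial condition. It cannot be omitted: if $\psi^\eps=\eps\sin(\eps^{-2}\xi(\varphi))$ and $h(\varphi)\neq0$, this choice makes $v^\eps$ diverge even for a linear equation.
\end{remark}

The second result of \cite{Sch} concerns densities. Write $\sigma$ for the matrix $(F_i^j)_{i\le m,\,1\le j\le n}$.

\begin{assumption}\label{ass:dens}
\begin{enumerate}
\item[(i)] $H\cap L^2$ is dense in $L^2=L^2(\R\times\T^d)^n$.
\item[(ii)] $\psi$ is locally $H$-Fr\'echet differentiable, and $\|D_h\psi\|_E\le C(\omega)\|h\|_{L^2(\R_-\times\T^d)}$ for $h\in H\cap L^2$.
\item[(iii)] $\sigma$ depends only on regular variables $u_o$ (see Section~\ref{sec:spde}). Moreover, either \emph{(a)} these variables satisfy $\reg(o)>0\vee\max_i\ireg(i)$, or \emph{(b)} no $F_i^j$, $j\ge0$, depends on derivatives of $u$.
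\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:dens}
Let Assumptions~\ref{ass:main} and~\ref{ass:dens} hold. Let $A_T$ be the event that $T_*>T$ and $\sigma[u]$ has rank $m$ everywhere on $(0,T)\times\T^d$, and suppose that $\mathbb P(A_T)>0$. If $\phi_1,\dots,\phi_L\in C_c^\infty((0,T)\times\T^d;\R^m)$ are linearly independent, then $(\langle u,\phi_l\rangle)_{l\le L}$ conditioned on $A_T$ has a Lebesgue density.
\end{theorem}

\begin{remark}
The result in \cite[Sec.~5.4]{Sch} is case (b), with an almost sure rank condition and two further hypotheses on the counterterms. Condition (ii) holds for deterministic $\psi$. It is not stated in \cite{Sch}, but some such condition is necessary. For a linear equation, taking $\psi$ to be a suitable function times $\lim_\eps\langle\CS^\eps,\phi_1\rangle$ gives $\langle u,\phi_1\rangle=0$.
\end{remark}

\subsection{Application: The Generalised KPZ Equation}

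Consider $\partial_tu=\partial_x^2u+f(u)(\partial_xu)^2+\sigma(u)\xi$ with space-time white noise on $\R\times\T$ and deterministic H\"older initial data. Assumption~\ref{ass:main} holds with $\reg$ slightly below $\frac12$ and $0<\ireg<\reg$, see \cite[Sec.~2.8]{BCCH}. This is case (a), so Theorem~\ref{thm:dens} gives densities on $\{T_*>T\}$ when $\sigma$ has no zeros. The density results of \cite{GL,Sch} do not cover this equation.

\subsection{Outline of the Paper}

Section~\ref{sec:setting} states what we take from the solution theory. Section~\ref{sec:shift} shows that models converge uniformly over bounded Cameron--Martin shifts. Section~\ref{sec:mall} applies this to the linearised system and proves Theorem~\ref{thm:main}. Section~\ref{sec:dens} and the appendix are used only for Theorem~\ref{thm:dens}.

Several ingredients have earlier sources. An independent Gaussian field is used to control Cameron--Martin directions in \cite[Sec.~3.2]{Sch}. Averaging a shifted Wiener polynomial goes back to Borell, see \cite[Ch.~5]{Led}, and was applied to models in \cite{HW}. A remark in \cite[Sec.~4.3]{Sch} observes that the tangent equation fits into \cite{BCCH} when $h$ is smooth. Our count of marked trees is similar to the one made for the dual equation in \cite[App.~C]{Sch}. Deducing smoothness from the variational system is a textbook device for ordinary differential equations, and the linearised flow of a singular SPDE was used in \cite{HM}. What we add is formula \eqref{eq:key}, and the observation that with it the continuity of the solution map suffices.

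\section{Setting and Notation}\label{sec:setting}

\subsection{General Conventions on Notation}

We fix a scaling $\fs$ on $\R\times\T^d$ and a mollifier $\rho$. For a noise or a shift $f$ we write $f^\eps=f*\rho^{(\eps)}$. H\"older spaces on $\T^d$ are closures of smooth functions. The space $\CC_T^{\reg}$ carries the H\"older seminorms of the compact subsets of $(0,T)\times\T^d$, and differentiability refers to each of them. The proofs work equally for any other norm in which the solution map is continuous.

For $o=(i,p)$ with $p\in\mathbb N^{d+1}$, the variable $u_o$ stands for $\partial^pu_i$. On functions of these variables, $D_o$ is the partial derivative and $\partial_a=\sum_{i,p}u_{(i,p+e_a)}D_{(i,p)}$ is the total derivative. Statements of \cite{BCCH} are numbered as in the preprint version quoted in \cite{Sch}.

\subsection{Singular SPDEs}\label{sec:spde}

A \emph{system} $F$ has finitely many component indices $i$ and noise indices $j$. A component comes with an operator $\CL_i$, a Green's function $G_i$, its truncation $K_i$, and numbers $|i|>0$, $\reg(i)$, $\ireg(i)$. A noise has a homogeneity $|j|<0$, and $|0|=0$. We put $\reg(i,p)=\reg(i)-|p|_\fs$, and likewise for $\ireg$.

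The variable $u_o$ is \emph{regular} if $\reg(o)\ge0$ and \emph{singular} otherwise. Each $F_i^j$ is a polynomial in the singular variables whose coefficients are smooth functions of the regular ones. We call its non-zero monomials $f\prod_{o\in\alpha}u_o$, where $\alpha$ is a multiset, its \emph{terms}.

A \emph{tree of type $i$} is a rooted tree whose edges carry indices $o=(k,p)$. Each vertex $\mu$ carries a multi-index $\mathfrak n(\mu)$ and an index $j(\mu)$, which is a noise or $0$. Let $i(\mu)$ be the component on the edge from $\mu$ towards the root, with $i(\mu)=i$ at the root. Set
\[
\Upsilon[\tau]=\prod_\mu\Upsilon_\mu,\qquad
\Upsilon_\mu=\partial^{\mathfrak n(\mu)}\Big(\prod_oD_o\Big)F_{i(\mu)}^{j(\mu)},\qquad
\tau!=|\mathrm{Aut}\,\tau|\prod_\mu\mathfrak n(\mu)!\,,
\]
where $o$ runs over the edges from $\mu$ to its children. The tree is \emph{non-vanishing} if no $\Upsilon_\mu$ is identically zero. Its homogeneity $|\tau|$ is the sum of $|j(\mu)|+|\mathfrak n(\mu)|_\fs$ over the vertices and $|k|-|p|_\fs$ over the edges.

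We call $F$ \emph{admissible} if it satisfies the hypotheses \cite[(2.4), Ass.~2.4, 2.6, 2.10, (2.18)]{BCCH}, which amount to the following.
\begin{enumerate}
\item[(A1)] Every term of $F_i^j$ satisfies $\reg(i)<|i|+|j|+\sum_{o\in\alpha}\reg(o)$.
\item[(A2)] Regular variables satisfy $0\le\ireg(o)\le\reg(o)$. Every term of $F_i^j$ satisfies
\[
|j|+\sum_{o\in\alpha}b_o>\max\{-\fs_0,\ \ireg(i)-|i|\}
\]
for all choices $b_o\in\{\reg(o),\ireg(o)\}$. If $f$ is constant, only choices that use $\ireg$ at least once are considered.
\item[(A3)] Each pair $G_i,K_i$ is non-anticipative and satisfies the kernel bounds of order $|i|$ in \cite[Ass.~2.6]{BCCH}.
\item[(A4)] Let $\tau$ be non-vanishing of type $i$, with at least one edge. Its proper subtrees containing the root have homogeneity greater than $-(|i|\wedge\fs_0)$. Moreover $|\tau|$ exceeds $-|\fs|/2$, $-|\fs|-\min_j|j|$, and the homogeneity of each of its noises.
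\end{enumerate}

A noise is \emph{admissible} if it is centred, stationary and Gaussian, with covariances as in \cite[Def.~2.11]{BCCH}. That is, the covariance of components $j$ and $k$ is smooth off the origin and obeys the bounds of a kernel of order greater than $|j|+|k|$. These conditions are linear in the covariance, so linear combinations of independent admissible noises are admissible. So is any such field with smooth compactly supported covariance, including the zero field.

\subsection{Regularity Structures}

Let $\mathcal X$ be the space of smooth $\zeta:\R\times\T^d\to\R^n$ for which the seminorms $\sup(1+|t|)^{-a}|\partial^p\zeta|$, $a>0$, are finite. Mollified admissible noises belong to $\mathcal X$ almost surely.

The models for an admissible system form a closed subset $\CM$ of a Banach space $\mathcal B$ of pairs $(\Pi,\Gamma)$. Only finitely many trees are involved, and the norm is the time-weighted one of \cite[Def.~6.1]{BCCH}. Let $Z(g,\zeta)\in\CM$ be the canonical lift of $\zeta\in\mathcal X$ renormalised by a character $g$, and let $\bPi^{g,\zeta}$ be its version without recentring. Let $g[\eta]$ be the BPHZ character of a smooth, centred, stationary Gaussian field $\eta$. It depends only on the law of $\eta$.

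We use three features of the defining formulae in \cite[Sec.~6]{BHZ}.
\begin{enumerate}
\item[(M1)] $\bPi^{g,\zeta}\tau$ is a finite sum over the ways of contracting disjoint subtrees of negative homogeneity. Each contracted subtree contributes a value of $g$. The rest is evaluated with the kernels $K_i$ on the edges and the functions $\zeta_j$ on the remaining noises.
\item[(M2)] $g[\eta](\tau)$ is a linear combination of products of expectations of unrenormalised evaluations on $\eta$. Each noise of $\tau$ occurs once in each product. Here and in (M1), a component $i$ enters only through $K_i$ and $|i|$.
\item[(M3)] $Z(g,\zeta)$ is polynomial in $\zeta$ and the values of $g$, and continuous in $\zeta$. The lift commutes with time translations, which act on $\mathcal B$ by locally uniformly bounded linear maps.
\end{enumerate}

The counterterm and the stationary part are the finite sums
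\begin{equation}\label{eq:CS}
C_i^g=\sum_{|\tau|<0}\frac{g(\tau)}{\tau!}\Upsilon[\tau],\qquad
\CS_i(g,\zeta)=\sum_{|\tau|\le-(|i|\wedge\fs_0)}\frac{\Upsilon[\tau]}{\tau!}\,G_i*\bPi^{g,\zeta}\tau
\end{equation}
over non-vanishing trees of type $i$. In the second sum each $\Upsilon[\tau]$ is constant, see \cite[(6.10), (A.11)]{BCCH}. With $\zeta_0=1$, consider the classical problem
\begin{equation}\label{eq:class}
\partial_tu_i=\CL_iu_i+\sum_jF_i^j[u]\zeta_j+C_i^g[u],\qquad u(0)=\CS(g,\zeta)(0)+\psi .
\end{equation}
Equation \eqref{eq:reg} is the case $g=g[\xi^\eps]$, $\zeta=\xi^\eps$, with datum $\psi^\eps$. The following two theorems are the two halves of the construction of its limit.

\begin{theorem}[{\cite{CH}}]\label{thm:CH}
For an admissible system and an admissible noise $\eta$, the models $Z(g[\eta^\eps],\eta^\eps)$ converge in $L^2(\Omega;\mathcal B)$ as $\eps\to0$.
\end{theorem}

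In \cite{BCCH} this is used in the form of convergence in probability. The two forms are equivalent for Banach-valued Gaussian polynomials of bounded degree \cite[Sec.~3.2]{PG}.

\begin{theorem}[{\cite[Thms.~6.7, 6.21, Prop.~6.22]{BCCH}}]\label{thm:BCCH}
For an admissible system, each $(Z,\psi)\in\CM\times E$ has an existence time $T_*\in(0,\infty]$, a solution $u$ and a remainder $y\in C([0,T_*),E)$, with the following properties.
\begin{enumerate}
\item[(i)] The set $\CO_T=\{T_*>T\}$ is open, and $(Z,\psi)\mapsto(u,y)$ is continuous from $\CO_T$ to $\mathcal Y=\CC_T^{\reg}\times C([0,T],E)$.
\item[(ii)] If $T_*<\infty$, then $y$ is unbounded in $E$.
\item[(iii)] If $Z=Z(g,\zeta)$ for a BPHZ character $g$ and any $\zeta\in\mathcal X$, then $u$ is the maximal classical solution of \eqref{eq:class} and $y=u-\CS(g,\zeta)$.
\end{enumerate}
\end{theorem}

We shall use (ii) in the form
\begin{equation}\label{eq:closed}
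\CO_T\ni(Z_k,\psi_k)\to(Z,\psi),\quad\sup_k\sup_{t\le T}\|y_k(t)\|_E<\infty
\quad\Longrightarrow\quad(Z,\psi)\in\CO_T .
\end{equation}
Indeed, if $T_*\le T$, then (i) at the times before $T_*$ would show that $y$ is bounded.

We also use the standard linearisation of smooth parabolic equations. For smooth $\psi$, the solution of \eqref{eq:class} is smooth, and it is $C^1$ along lines of smooth data $(\zeta,\psi)$. Its derivative is the solution of the linearised problem, which exists as long as $u$ does.

\subsection{Gaussian Measure Theory}

Let $\bar\eta$ be an admissible noise with Cameron--Martin space $\bar H$ and expectation $\bar\E$. For $h\in\bar H$, the Cameron--Martin theorem provides a density $\mathcal E_h$ with
\begin{equation}\label{eq:CM}
\bar\E f(\bar\eta+h)=\bar\E[f(\bar\eta)\,\mathcal E_h],\qquad\bar\E\,\mathcal E_h^2=e^{\|h\|^2}.
\end{equation}
By stationarity $|\partial^ph^\eps(z)|^2\le\|h\|^2\,\bar\E|\partial^p\bar\eta^\eps(0)|^2$, so $h\mapsto h^\eps$ is continuous from $\bar H$ to $\mathcal X$.

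We realise $\xi$ as the identity on $\Omega=\mathcal D'(\R\times\T^d)^n$. A random variable $X$ is \emph{locally $H$-Fr\'echet differentiable} on an event $A$ if, for almost every $\omega\in A$, there is a neighbourhood of $0$ in $H$ on which $\omega+h\in A$ and $h\mapsto X(\omega+h)$ is Fr\'echet differentiable.

\section{Translation of Models}\label{sec:shift}

A \emph{triple} $(F,\eta,\bar\eta)$ consists of an admissible system and two independent admissible noises. The noise $\eta$ drives the equation, and $\bar\eta$ supplies the space $\bar H$ of shifts. For $h\in\bar H$ put
\[
Z_\eps(h)=Z\big(g[\eta^\eps],\,\eta^\eps+h^\eps\big).
\]
We do not require $h$ to be a Cameron--Martin direction for $\eta$. This matters because we shall shift components of $\eta$ that are identically zero.

\begin{proposition}\label{prop:shift}
For every triple there is a random continuous map $Z_0:\bar H\to\CM$ such that $\sup_{\|h\|\le R}\|Z_\eps(h)-Z_0(h)\|_{\mathcal B}\to0$ in probability, for every $R>0$.
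\end{proposition}

\begin{proof}
By (M2) and (M3),
\[
P(\lambda)=Z\big(g[\eta^\eps+\lambda\bar\eta^\eps],\ \eta^\eps+\lambda\bar\eta^\eps+h^\eps\big)
\]
is a polynomial in $\lambda\in\R$, of degree less than some $N$ that depends only on $F$. Its $N$-th finite difference vanishes, so
\[
Z_\eps(h)=P(0)=\sum_{l=1}^N(-1)^{l+1}\binom NlP(l).
\]
Let $W_{\eps,l}$ be the BPHZ model of $(\eta+l\bar\eta)^\eps$. Then $P(l)$ is $W_{\eps,l}$ evaluated at the realisation $(\eta,\bar\eta+h/l)$. The left-hand side does not depend on $\bar\eta$. Averaging over $\bar\eta$ and using \eqref{eq:CM} therefore gives, almost surely and for all $h$ at once,
\begin{equation}\label{eq:key}
Z_\eps(h)=\sum_{l=1}^N(-1)^{l+1}\binom Nl\,\bar\E\big[W_{\eps,l}\,\mathcal E_{h/l}\big].
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\E\sup_{\|h\|\le R}\|Z_\eps(h)-Z_{\delta}(h)\|_{\mathcal B}
\le e^{R^2/2}\sum_{l=1}^N\binom Nl\big(\E\bar\E\|W_{\eps,l}-W_{\delta,l}\|_{\mathcal B}^2\big)^{1/2}.
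\]
The right-hand side tends to zero as $\eps,\delta\to0$, by Theorem~\ref{thm:CH} for the noises $\eta+l\bar\eta$. Each $Z_\eps$ is continuous and $\CM$ is complete, so the claim follows.
\end{proof}

\section{The Malliavin Derivative}\label{sec:mall}

\subsection{The Tangent System}

Given a system $F$, add a primed copy of each component and each noise, with the same operators, kernels and exponents. For a function $f$ of the unprimed variables let $\dd f=\sum_ou_{o'}D_of$. The \emph{tangent system} $F'$ keeps the nonlinearities $F_i^j$ and has in addition
\[
F_{i'}^j=\dd F_i^j,\qquad F_{i'}^{j'}=F_i^j,\qquad F_i^{j'}=0 .
\]
The index $0$ has no primed copy. The next lemma says that renormalisation commutes with linearisation.

\begin{lemma}\label{lem:tan}
If $F$ is admissible, then so is $F'$. Let $g=g[\eta]$, and let $g'=g[(\eta,0)]$ be the BPHZ character of $F'$ with zero primed noises. Then problem \eqref{eq:class} for $F'$, with data $g'$, $(\zeta,\dot\zeta)$ and $(\psi,\dot\psi)$, consists of \eqref{eq:class} for $F$ and its linearisation in the direction $(\dot\zeta,\dot\psi)$. Its stationary part is $\big(\CS(g,\zeta),\,\partial_r|_{r=0}\CS(g,\zeta+r\dot\zeta)\big)$.
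\end{lemma}

\begin{proof}
Applied to a term $f\prod_{o\in\alpha}u_o$, the derivation $\dd$ either primes one singular factor or replaces $f$ by $\dd f$. The function $\dd f$ is zero if $f$ is constant, and is non-constant otherwise. Hence (A1) and (A2) impose no new inequality. Condition (A3) is unchanged.

Consider a vertex $\mu$ of a tree for $F'$. Let $q$ be the number of primes on $j(\mu)$ and on the edges to its children, and let $f$ be its factor $\Upsilon_\mu$ after all primes are erased. The derivation $\dd$ commutes with $\partial_a$ and $D_o$, and $D_{o'}\dd=D_o$. This gives two rules.
\begin{itemize}
\item If $i(\mu)$ is unprimed, then $\Upsilon_\mu=f$ for $q=0$, and $\Upsilon_\mu=0$ otherwise.
\item If $i(\mu)$ is primed, then $\Upsilon_\mu$ equals $\dd f$, $f$ or $0$ according as $q=0$, $q=1$ or $q\ge2$.
\end{itemize}
So erasing primes preserves the non-vanishing property. It also preserves homogeneities, which proves (A4). The first rule shows that the unprimed equations are unchanged.

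By the two rules, each non-vanishing tree of type $i'$ comes from a non-vanishing tree $\tau$ of type $i$ with a marked vertex $\mu$. It is either $\tau_\mu$, in which the path from the root to $\mu$ is primed, or $\tau^\mu$, in which the noise at $\mu$ is primed too. The tree $\tau^\mu$ is omitted if $j(\mu)=0$. Moreover
\[
\sum_\mu\Upsilon[\tau_\mu]=\dd\Upsilon[\tau],\qquad\Upsilon[\tau^\mu]=\Upsilon[\tau].
\]
The automorphism group of either marked tree $\bar\tau$ is the stabiliser of $\mu$, so exactly $\tau!/\bar\tau!$ vertices give the same $\bar\tau$. Thus, for any weight $a$ and any bound on the homogeneity,
\begin{equation}\label{eq:count}
\sum_{\bar\tau\text{ of type }i'}\frac{a(\bar\tau)}{\bar\tau!}\Upsilon[\bar\tau]
=\sum_{\tau\text{ of type }i}\frac1{\tau!}\sum_\mu\Big(a(\tau_\mu)\Upsilon[\tau_\mu]+a(\tau^\mu)\Upsilon[\tau]\Big).
\end{equation}

By (M2), the character $g'$ ignores primes on edges and vanishes on trees with a primed noise. Taking $a=g'$ in \eqref{eq:count} gives $C_{i'}^{g'}=\dd C_i^g$.

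Now take $a=\bPi^{g',(\zeta,\dot\zeta)}$. By (M1) we have $a(\tau_\mu)=\bPi^{g,\zeta}\tau$. In $a(\tau^\mu)$, only the terms that leave the primed noise uncontracted survive. The Leibniz rule therefore gives $\sum_\mu a(\tau^\mu)=\partial_r|_{r=0}\bPi^{g,\zeta+r\dot\zeta}\tau$. Since $\dd\Upsilon[\tau]=0$ for the trees in the second sum of \eqref{eq:CS}, identity \eqref{eq:count} yields the formula for the stationary part, and hence for the initial condition.
\end{proof}

\subsection{Differentiability of the Solution Map}\label{sec:smooth}

The \emph{tangent} of a triple $(F,\eta,\bar\eta)$ is the triple $(F',(\eta,0),(\bar\eta_1,\bar\eta_2))$, where $\bar\eta_1,\bar\eta_2$ are independent copies of $\bar\eta$. Its space of shifts is $\bar H\times\bar H$.

Fix a triple. By a diagonal argument, every sequence $\eps\to0$ has a subsequence along which the convergence in Proposition~\ref{prop:shift} is almost sure, for the triple and all its iterated tangents. Fix such a subsequence, and let $I$ consist of its elements and $0$. Fix also a realisation for which these convergences hold, and a time $T>0$.

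Put $V=\bar H\times E$ and write $x=(h,\psi)$ for its points. The map $(\eps,x)\mapsto(Z_\eps(h),\psi)$ is continuous on $I\times V$. By Theorem~\ref{thm:BCCH}, the preimage $U$ of $\CO_T$ is open, and the pair $(u,y)$ defines a continuous map
\[
\Phi:U\to\mathcal Y .
\]
In the same way the tangent triple gives a continuous map $\Phi'$ from an open set $U'\subset I\times V\times V$ to $\mathcal Y\times\mathcal Y$.

\begin{proposition}\label{prop:smooth}
We have $U\times V\subset U'$, and on this set $\Phi'=(\Phi,\Psi)$, where
\begin{equation}\label{eq:Psi}
\Psi(\eps,x,\dot x)=\partial_r|_{r=0}\,\Phi(\eps,x+r\dot x)
\end{equation}
is linear in $\dot x$. The map $\Phi(0,\cdot)$ is infinitely Fr\'echet differentiable.
\end{proposition}

\begin{proof}
Call a point $(\eps,x,\dot x)\in U\times V$ \emph{classical} if $\eps>0$ and both initial data are smooth. These points are dense. At them, the first assertion follows from Lemma~\ref{lem:tan}, Theorem~\ref{thm:BCCH}(iii) and the linearisation of smooth equations.

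Let $(\eps,x,\dot x)\in U\times V$ be a limit of classical points $(\eps_k,x_k,\dot x_k)$. The sequence $\Phi'(\eps_k,x_k,0)=(\Phi(\eps_k,x_k),0)$ is bounded, so $(\eps,x,0)\in U'$ by \eqref{eq:closed}. As $U'$ is open, it contains $(\eps,x,c\dot x)$ for some $c>0$. Hence $\Phi'(\eps_k,x_k,c\dot x_k)$ converges, and by linearity so does $\Phi'(\eps_k,x_k,\dot x_k)$. Using \eqref{eq:closed} again, we get $(\eps,x,\dot x)\in U'$.

By continuity, the first component of $\Phi'$ is $\Phi$, and the second component $\Psi$ is linear in $\dot x$. For small $r$, the identity
\[
\Phi(\eps,x+r\dot x)-\Phi(\eps,x)=\int_0^r\Psi(\eps,x+s\dot x,\dot x)\,ds
\]
also passes from classical points to their limits. This proves \eqref{eq:Psi}.

Now $\Psi$ is a component of $\Phi'$, to which the same argument applies. By induction, all iterated directional derivatives $d^k\Phi(0,x)(\dot x_1,\dots,\dot x_k)$ exist, are multilinear, and are jointly continuous. Fix a seminorm on $\mathcal Y$. Continuity at $(x,0,\dots,0)$ bounds the operator norm of $d^k\Phi$ in a neighbourhood of $x$. Taylor's formula then gives
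\[
\|\Phi(0,x+\dot x)-\Phi(0,x)-\Psi(0,x,\dot x)\|\le C\|\dot x\|^2
\]
for small $\dot x$. The bound on $d^{k+2}\Phi$ gives the same estimate for $d^k\Phi$ in operator norm.
\end{proof}

\subsection{Local $H$-differentiability of the Solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the triple $(F,\xi,\bar\xi)$, where $\bar\xi$ is an independent copy of $\xi$, so that $\bar H=H$. Fix a subsequence as in Section~\ref{sec:smooth}. Let $\Omega_0$ be the set of $\omega$ for which the maps $Z_\eps$, for this triple and its iterated tangents, are defined and converge uniformly on balls. It has full measure.

Replacing $\omega$ by $\omega+h$ only translates the argument of these maps. Hence $\Omega_0+H=\Omega_0$ and $Z_0(\omega+h;0)=Z_0(\omega;h)$. We use $Z_0(\omega;0)$ as the version of the BPHZ model that defines $u$ and $T_*$. For $\omega\in\Omega_0$ we then have
\[
(u,y)(\omega+h)=\Phi\big(0,(h,\psi(\omega+h))\big),
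\]
and $T_*(\omega+h)>T$ exactly when the argument lies in the open set $U$. By Proposition~\ref{prop:smooth} and the chain rule, $u$ is locally $H$-Fr\'echet differentiable on $\{T_*>T\}$, with
\[
D_h(u,y)=\Psi\big(0,(0,\psi),(h,D_h\psi)\big).
\]

By Lemma~\ref{lem:tan} and Theorem~\ref{thm:BCCH}(iii), the solution $v^\eps$ of \eqref{eq:tan} is the $\CC_T^{\reg}$-component of $\Psi(\eps,(0,\psi^\eps),(h,\chi^\eps))$. Every sequence $\eps\to0$ has a subsequence along which the models, $\psi^\eps$ and $\chi^\eps$ converge almost surely to their limits. Along it, continuity of $\Psi$ gives $v^\eps\to D_hu$ almost surely on $\{T_*>T\}$. This proves convergence in probability.
\end{proof}

\section{Density of Solutions}\label{sec:dens}

We use a local form of the Bouleau--Hirsch criterion \cite{BH}, and include the standard proof.

\begin{lemma}\label{lem:BH}
Let $X$ be $\R^L$-valued and locally $H$-Fr\'echet differentiable on $A$. Then $\mathbb P(A,\ DX\text{ is onto},\ X\in B)=0$ for every Lebesgue-null Borel set $B$.
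\end{lemma}

\begin{proof}
Fix an orthonormal basis of $H$. It suffices to consider the event on which $DX$ is invertible on the span of $L$ given basis vectors. Conditioning on the other Gaussian coordinates reduces the claim to a map on a subset of $\R^L$. The set where such a map has an invertible derivative is a countable union of sets on which $|X(a)-X(b)|\ge c|a-b|$ for some $c>0$. On each of them the inverse is Lipschitz, so the preimage of $B$ is null.
\end{proof}

By Lemma~\ref{lem:exp} we may assume case (a) of Assumption~\ref{ass:dens}. Fix a non-integer $\kappa>0\vee\max_i\ireg(i)$ that is smaller than $\reg(o)$ for every variable of $\sigma$.

Let $\rho_k=\rho^{(1/k)}$ and let $w$ be an independent $\R^n$-valued white noise. The noise $\rho_k*w$ is admissible, with Cameron--Martin space $H_k=\rho_k*L^2$. We thin out the sequence $\eps\to0$ so that Section~\ref{sec:smooth} also applies to all the triples $(F,\xi,\rho_k*w)$. Fix $\omega\in A_T$ outside the exceptional null sets, and take $\psi^\eps=\psi$. We discard the finitely many $\eps$ for which $u^\eps$ does not exist beyond time $T$.

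\subsection{The Linearised Flow}

For $0<s\le t\le T$, let $J^\eps_{s,t}$ be the solution operator of \eqref{eq:tan} with $h=0$, from time $s$ to time $t$.

\begin{lemma}\label{lem:J}
The operators $J^\eps_{s,t}$ are bounded on $E$, uniformly in $\eps,s,t$. For fixed $s$ and $f\in E$, the path $t\mapsto J^\eps_{s,t}f$ converges in $C([s,T],E)$ to a limit $t\mapsto J_{s,t}f$.
\end{lemma}

\begin{proof}
Let $Z'_{\eps,s}$ be the unshifted model of the tangent triple, translated in time by $s$. By (M3) it is continuous in $(\eps,s)\in I\times[0,T]$. Let $y^\eps$ be the remainder of $u^\eps$. For $\eps>0$, Lemma~\ref{lem:tan} shows that the solution of $F'$ with data $(Z'_{\eps,s},(y^\eps(s),f))$ is $(u^\eps(s+\cdot),J^\eps_{s,s+\cdot}f)$, and that its primed stationary part vanishes.

For $f=0$ these data, with $\eps=0$ included, form a compact set. By Theorem~\ref{thm:BCCH}, a neighbourhood of this set lies in some $\CO_\delta$, and the remainder is continuous and bounded there. This proves both claims for $t-s\le\delta$ and small $f$. Linearity and the flow property give the general case.
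\end{proof}

\subsection{Existence of Densities}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Let $\phi\in C_c^\infty((0,T)\times\T^d;\R^m)$ satisfy $\langle D_hu,\phi\rangle=0$ for all $h\in H$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:BH}, it suffices to show that $\phi=0$.

\emph{Step 1: compactly supported shifts.} Put $\Lambda(h,\chi)=\lim_\eps\langle v^\eps,\phi\rangle$, where $v^\eps$ solves \eqref{eq:tan} with $\chi^\eps=\chi$. By Proposition~\ref{prop:smooth}, this is a bounded linear functional on $H\times E$ and on each $H_k\times E$. By hypothesis, $\Lambda(h,D_h\psi)=0$ for $h\in H$.

Let $h=\rho_k*f$, where $f$ and $h$ are test functions supported in $(0,T)\times\T^d$. Choose $f_p\in H\cap L^2$ converging to $f$ in $L^2$. Translations act unitarily on $H$, so $h_p=\rho_k*f_p$ lies in $H$. We have $h_p\to h$ in $H_k$, and $D_{h_p}\psi\to0$ by Assumption~\ref{ass:dens}(ii). Therefore $\Lambda(h,0)=0$.

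\emph{Step 2: arbitrary forcing.} By Lemma~\ref{lem:J}, the functionals
\[
\ell_\eps(f)=\iint_{0<s<t<T}\langle J^\eps_{s,t}f(s),\phi(t)\rangle\,ds\,dt
\]
are uniformly bounded on $L^1((0,T),E)$. Hence $\mathcal N=\{f:\ell_\eps(f)\to0\}$ is a closed subspace.

For $h$ as in Step~1 and small $\eps$, we have $D_h\CS^\eps(0)=0$ because the kernels are non-anticipative. Duhamel's formula gives $\ell_\eps(\sigma[u^\eps]h^\eps)\to\Lambda(h,0)=0$. Since $\sigma[u^\eps]\to\sigma[u]$ in $\CC^\kappa(\T^d)$, locally uniformly on $(0,T)$, we obtain $\sigma[u]h\in\mathcal N$. By approximation this holds for all $h\in C_c((0,T),\CC^\kappa)$. On $A_T$ we may take $h=\sigma^\top(\sigma\sigma^\top)^{-1}f$ for any test function $f$. So $\mathcal N$ contains all test functions, and is the whole space.

\emph{Step 3: a cutoff in time.} Fix $s\in(0,T)$ and $\theta\in C_c^\infty((s,T))$, and let $f^\eps(t)=\theta'(t)J^\eps_{s,t}\phi(s)$. The flow property gives
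\[
\ell_\eps(f^\eps)=\int_s^T\theta(t)\,\langle J^\eps_{s,t}\phi(s),\phi(t)\rangle\,dt .
\]
The $f^\eps$ converge by Lemma~\ref{lem:J}, so the left-hand side tends to zero by Step~2. As $\theta$ is arbitrary, $\langle J_{s,t}\phi(s),\phi(t)\rangle=0$ for $s<t<T$. Letting $t\downarrow s$ gives $\|\phi(s)\|^2_{L^2}=0$.
\end{proof}

\appendix
\section{Choice of Exponents}

We reduce case (b) of Assumption~\ref{ass:dens} to case (a). The use of trees of minimal homogeneity follows \cite[Sec.~5.1]{Sch}.

\begin{lemma}\label{lem:exp}
If Theorem~\ref{thm:dens} holds in case (a), then it holds in case (b).
\end{lemma}

\begin{proof}
By the rank condition there are non-vanishing trees of every type. Let $r(i)=|i|+\min|\tau|$, with the minimum over those of type $i$. Induction on trees using (A1) gives $r\ge\reg$. For small $\theta,\kappa>0$ define $\ireg^*=\ireg\wedge\kappa$ and
\[
\reg^*(i)=\begin{cases}2\kappa&\text{if $u_i$ is regular,}\\
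(1-\theta)(r(i)\wedge0)+\theta\reg(i)&\text{if $u_i$ is singular.}\end{cases}
\]
In the singular case $\reg(i)\le\reg^*(i)<0$. These exponents satisfy (a). We check (A1) and (A2) for them.

Consider a term $f\prod_{k\in\alpha}u_k$ of $F_i^j$. For $\beta\subset\alpha$, attach to a root with index $j$ one minimal tree of type $k$ for each $k\in\beta$ with $r(k)<0$. The resulting tree is non-vanishing and has homogeneity $|j|+\sum_{k\in\beta}(r(k)\wedge0)$.

Taking $\beta=\alpha$ gives $r(i)\le|i|+|j|+\sum_{k\in\alpha}(r(k)\wedge0)$. A convex combination with the original inequality proves (A1) for singular $u_i$. For regular $u_i$, the right-hand side of (A1) was positive and has not decreased, so it exceeds $2\kappa$.

If $\beta$ is $\alpha$ with one element removed, the tree is a proper subtree of a non-vanishing tree with the same root. By (A4), for small $\theta$,
\begin{equation}\label{eq:sub}
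|j|+\sum_{k\in\beta}\reg^*(k)>-(|i|\wedge\fs_0).
\end{equation}
The first part of (A2) is clear. For the second, let $b^*$ be a choice for the new exponents. Define a choice $b\le b^*$ for the old ones: keep the entries chosen as $\ireg^*(k)$ that equal $\ireg(k)$, and put $\reg(k)$ elsewhere. If $b$ is one of the choices considered in (A2), we are done. Otherwise $b^*$ consists of values of $\reg^*$ and at least one entry $\kappa$. Then \eqref{eq:sub} gives $|j|+\sum b_k^*>\kappa-(|i|\wedge\fs_0)$, which suffices.

The new exponents leave \eqref{eq:reg} unchanged and enlarge $E$. By \eqref{eq:closed}, the new existence time exceeds $T$ almost surely on $\{T_*>T\}$, and the two solutions agree there. So $A_T$ is contained, up to a null set, in the corresponding event for the new exponents.
\end{proof}

\begin{thebibliography}{BCCH}

\bibitem[BHT]{BHT} I.~Bailleul, M.~Hoshino and R.~Takano, \emph{Transportation cost inequalities for singular SPDEs}, arXiv:2511.19216.

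\bibitem[BH]{BH} N.~Bouleau and F.~Hirsch, \emph{Propri\'et\'es d'absolue continuit\'e dans les espaces de Dirichlet et applications aux \'equations diff\'erentielles stochastiques}, S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204, Springer, 1986.

\bibitem[BCCH]{BCCH} Y.~Bruned, A.~Chandra, I.~Chevyrev and M.~Hairer, \emph{Renormalising SPDEs in regularity structures}, J. Eur. Math. Soc. 23 (2021), 869--947; arXiv:1711.10239.

\bibitem[BHZ]{BHZ} Y.~Bruned, M.~Hairer and L.~Zambotti, \emph{Algebraic renormalisation of regularity structures}, Invent. Math. 215 (2019), 1039--1156.

\bibitem[CFG]{CFG} G.~Cannizzaro, P.~K.~Friz and P.~Gassiat, \emph{Malliavin calculus for regularity structures: the case of gPAM}, J. Funct. Anal. 272 (2017), 363--419.

\bibitem[CH]{CH} A.~Chandra and M.~Hairer, \emph{An analytic BPHZ theorem for regularity structures}, arXiv:1612.08138.

\bibitem[GL]{GL} P.~Gassiat and C.~Labb\'e, \emph{Existence of densities for the dynamic $\Phi^4_3$ model}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 326--373.

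\bibitem[Hai]{Hai} M.~Hairer, \emph{A theory of regularity structures}, Invent. Math. 198 (2014), 269--504.

\bibitem[HM]{HM} M.~Hairer and J.~Mattingly, \emph{The strong Feller property for singular stochastic PDEs}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 1314--1340.

\bibitem[HW]{HW} M.~Hairer and H.~Weber, \emph{Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions}, Ann. Fac. Sci. Toulouse Math. 24 (2015), 55--92.

\bibitem[Kal]{Kal} A.~A.~Kalinichenko, \emph{Differentiability of the solution to an SPDE with respect to the model for the associated regularity structure}, arXiv:2611.28730.

\bibitem[Led]{Led} M.~Ledoux, \emph{Isoperimetry and Gaussian analysis}, Lecture Notes in Math. 1648, Springer, 1996, 165--294.

\bibitem[PG]{PG} V.~H.~de la Pe\~na and E.~Gin\'e, \emph{Decoupling: From Dependence to Independence}, Springer, 1999.

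\bibitem[Sch]{Sch} P.~Sch\"onbauer, \emph{Malliavin calculus and density for singular stochastic partial differential equations}, arXiv:1809.03570 (2018).

\end{thebibliography}
\end{document}
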